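# A one-estimate proof of the Caffarelli–Vasseur theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli and Vasseur proved that bounded solutions of $\partial_t\theta+v\cdot\nabla\theta+(-\Delta)^{1/2}\theta=0$ are Hölder continuous when the drift $v$ is divergence free and bounded in BMO. We derive this from one $L^2$ estimate for one function: the excess of $\theta(x)-\theta(y)$ over a fixed barrier, in self-similar variables. The proof is local, holds in every dimension, and applies to distributional solutions of finite energy. It needs no De Giorgi or Moser iteration, no oscillation lemma and no duality. We also give short proofs of their $L^2$–$L^\infty$ bound and of the application to the critical quasi-geostrophic equation.

## 1. Introduction

Let $\Lambda=(-\Delta)^{1/2}$ on $\mathbb R^N$, $[w]=\|\Lambda^{1/2}w\|_2$, and $\Omega_\ell=(-\ell,\ell)^N$. We consider, in the sense of distributions,

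$$\partial_t\theta+\operatorname{div}(v\theta)+\Lambda\theta=0,\qquad \operatorname{div}v=0. \tag{1}$$

We prove the three main theorems of [CV], with the same numbering.

**Theorem 1.** *Let $\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2})$. Suppose that for both signs and every $\lambda>0$, the function $w_\lambda=(\pm\theta-\lambda)_+$ satisfies*

$$\|w_\lambda(t_2)\|_2^2+2\int_{t_1}^{t_2}[w_\lambda]^2\,dt\le\|w_\lambda(t_1)\|_2^2,\qquad 0<t_1<t_2\le T. \tag{2}$$

*Then $\|\theta(T)\|_\infty\le C_N\,T^{-N/2}E$, where $E=\sup_t\|\theta(t)\|_2$.*

Letting $\lambda\downarrow0$ in (2) shows that $\|\theta(t)\|_2$ is nonincreasing. So $E=\|\theta_0\|_2$ when $\theta$ has initial value $\theta_0$ in $L^2$.

**Theorem 2.** *Let $\theta\in L^\infty((-1,0)\times\mathbb R^N)\cap L^2(-1,0;H^{1/2}_{\rm loc}(\Omega_1))$ solve (1) in $(-1,0)\times\Omega_1$, and suppose that*

$$\|v(t)\|_{L^1(\Omega_1)}+[v(t)]_{BMO(\Omega_1)}\le A\quad\text{for a.e. }t.$$

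*There are $\alpha\in(0,\frac14]$ and $C$, depending only on $N$ and $A$, such that a representative of $\theta$ satisfies*

$$|\theta(t,x)-\theta(t',x')|\le C\|\theta\|_\infty\big(|x-x'|^\alpha+|t-t'|^{\alpha/2}\big)\quad\text{on }[-\tfrac12,0]\times\overline\Omega_{1/2}.$$

The $L^1$ term controls the mean of $v$, as is also assumed in the local estimates of [CV]. Some such control is necessary, because a drift depending only on time translates the solution along an arbitrary path.

**Theorem 3.** *Let $\theta\in L^\infty(0,\infty;L^2)\cap L^2_{\rm loc}([0,\infty);H^{1/2})$ satisfy (2) and solve (1) with $v=\mathcal R\theta$, where $\mathcal R$ is a vector of singular integral operators. Then for every $t_0>0$ there is $\alpha>0$ such that $\theta$ is bounded in $C^\alpha([t_0,\infty)\times\mathbb R^N)$.*

The critical surface quasi-geostrophic (SQG) equation is the case $N=2$, $\mathcal R=(-R_2,R_1)$. For completeness, the appendix proves the further conclusion of [CV] that these solutions are $C^{1,\beta}$ for every $\beta<1$.

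### Previous proofs

The difficulty lies in Theorem 2. The proof in [CV] uses the harmonic extension, a local De Giorgi iteration with harmonic barriers, an isoperimetric lemma, and an induction over scales. Later proofs and extensions use the methods of De Giorgi or Moser [NST, NNSW, CZ], or that of Nash [MM].

The simplest earlier proof for BMO drifts that I know is due to Kiselev and Nazarov [KN]; see [Ch, VV] for extensions. They characterize Hölder spaces by a class of test functions. They then follow the supremum, the concentration and the $L^1$ norm of a test function under the adjoint equation. Their theorem concerns smooth solutions on the torus, and they explicitly leave the local statement aside.

There are also short pointwise arguments, but they do not give Theorem 2. Silvestre's [Si] requires a bounded drift. The SQG proofs [KNV, CoV, CTV], recently shortened by Caselli [Cas], treat smooth solutions and use the relation between $v$ and $\theta$.

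### What is new

The contribution is the proof of Theorem 2. We zoom in continuously at a point, multiply $\theta$ by the expected Hölder factor, and call the result $U(s,x)$. For a large constant $L=1/\alpha$ we set

$$J(s)=\iint\Big(U(s,x)-U(s,y)-L-(1+|x|^2+|y|^2)^{1/4}\Big)_+^2\,dx\,dy.$$

One energy estimate gives $J'+J\le\frac12$ as long as $J\le1$. Hence $J\le1$ at every scale, which is Campanato's condition for Hölder continuity.

Compared with [KN], there is one quantity to follow instead of three, and no adjoint problem or Littlewood–Paley theory. Locality needs no cutoff, because the integrand of $J$ has compact support. The proof does not use Theorem 1. Its only non-elementary input is the John–Nirenberg inequality. It also does not assume a chain rule for weak solutions.

Several ingredients are borrowed:

- Following the averaged flow is from [CV].
- Doubling the variables is classical in maximum principle arguments [IL, KNV].
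- The favorable interaction between positive and negative parts is used in [CCV]. Slowly growing barriers appear there and in [Si].
- The balance between confinement far away and mixing nearby is modeled on the proof of Harris' theorem in [HM].
- Step 5 uses a commutator in the style of [CET].

To my knowledge, their combination into a single two-point energy estimate is new.

## 2. Notation and two standard inequalities

We write $\langle g\rangle_S$ for the average of $g$ over $S$, $B_r(x)$ for a Euclidean ball, and $g=g_+-g_-$. Constants $c,C>0$ depend only on $N$ unless stated otherwise. With $K(h)=c_N|h|^{-N-1}$,

$$\Lambda g(x)=\mathrm{p.v.}\!\int K(x-\xi)\big(g(x)-g(\xi)\big)\,d\xi,\qquad [g]^2=\tfrac12\iint K(x-\xi)\,|g(x)-g(\xi)|^2\,dx\,d\xi.$$

**Nash's inequality [Na].** For $w\in L^1\cap H^{1/2}(\mathbb R^d)$ and $\rho>0$,

$$\rho\|w\|_2^2\le[w]^2+C_d\,\rho^{1+d/2}\|w\|_1\|w\|_2. \tag{3}$$

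Indeed, $\rho\int_{|\xi|>\rho}|\hat w|^2\le[w]^2$, while $\int_{|\xi|\le\rho}|\hat w|^2\le\|\hat w\|_\infty|B_\rho|^{1/2}\|\hat w\|_2$.

**John–Nirenberg [JN].** Let $v=v(t)$ be as in Theorem 2, $1\le q<\infty$, and $j\in\{0,1,2,\dots\}$. Then

$$\|v\|_{L^q(\Omega_1)}\le C_qA,\qquad \big\langle|v-\langle v\rangle_{B_r(x)}|^q\big\rangle_{B_{2^jr}(x)}^{1/q}\le C_q(1+j)A\quad\text{if }B_{2^jr}(x)\subset\Omega_1. \tag{4}$$

The case $j>0$ follows from $j=0$, since averages over consecutive dyadic balls differ by at most $CA$. The first bound with $q=2N$ and Hölder's inequality give

$$\langle|v|\rangle_{B_r(x)}\le CA\,r^{-1/2}\quad\text{if }B_r(x)\subset\Omega_1. \tag{5}$$

## 3. Proof of Theorem 2

Normalize $\|\theta\|_\infty\le1$. By (1), we may take $t\mapsto\theta(t)$ to be weak-$*$ continuous from $[-1,0]$ to $L^\infty(\Omega_1)$. We will find $R>0$ and $L\ge4$, depending only on $N$ and $A$, such that with $\alpha=1/L$,

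$$\big\langle|\theta(t_0,x)-\theta(t_0,y)|\big\rangle_{B_{r_0}(x_0)\times B_{r_0}(x_0)}\le CL\,(r_0/R)^\alpha \tag{6}$$

for all $t_0\in[-\frac12,0]$, $x_0\in\overline\Omega_{1/2}$ and $0<r_0\le R$.

In Steps 1–4 we assume that $\theta$ and $v$ are smooth in $x$, uniformly in $t$, and that $\theta$ is Lipschitz in $t$ on $\Omega_{3/4}$. These steps use (1), (4) and (5) only on $\Omega_{3/4}$. Step 5 removes the extra assumption.

### Step 1. Zoom in

For $t_0+r_0-R\le t\le t_0$, let $r=r_0+t_0-t$. Thus $r$ decreases from $R$ to $r_0$. Solve backward in time

$$X'(t)=\langle v(t)\rangle_{B_r(X(t))},\qquad X(t_0)=x_0.$$

As long as $B_r(X)\subset\Omega_{3/4}$, (5) gives $|X-x_0|\le CA\sqrt R$. Fix $R$ so that $CA\sqrt R+8R<\frac18$. Then $X$ exists on the whole interval, and $B_{8R}(X)\subset\Omega_{3/4}$.

Use $s=\log(R/r)\in[0,s_0]$ as the new time, where $s_0=\log(R/r_0)$, and put

$$U(s,x)=e^{\alpha s}\,\theta(t,X+rx),\qquad b(s,x)=v(t,X+rx)-X'(t).$$

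Since $dt/ds=r$ and $dr/ds=-r$, equation (1) becomes

$$\partial_sU+(x+b)\cdot\nabla U+\Lambda U=\alpha U,\qquad\operatorname{div}b=0,\qquad\text{for }|x|<8e^s. \tag{7}$$

### Step 2. Double the variables

For $z=(x,y)\in\mathbb R^{2N}$ set

$$\mathbf b=(b(s,x),b(s,y)),\qquad\mathcal L=\Lambda_x+\Lambda_y,\qquad V(z)=(1+|z|^2)^{1/4}.$$

Then

$$z\cdot\nabla V\ge\tfrac12(V-1),\qquad|\nabla V|\le1/V,\qquad|\mathcal LV|\le C.$$

The first two bounds follow from $\nabla V=z/(2V^3)$. The third holds because the second differences of $V$ with step $h$ are at most $C\min(|h|^2,|h|^{1/2})$.

Define

$$f(s,z)=U(s,x)-U(s,y)-L-V(z),\qquad W=f_+,\qquad J(s)=\int W^2\,dz.$$

Since $L>2$, we have $J(0)=0$. If $W(s,z)>0$, then $V<2e^{\alpha s}$, so $|z|<V^2<4e^s$. Thus $W$ has compact support, and (7) is available at both $x$ and $y$ on that support. There, using $\alpha L=1$ and $\alpha\le\frac14$,

$$\begin{aligned}\partial_sf+(z+\mathbf b)\cdot\nabla f+\mathcal Lf&=\alpha(f+L+V)-(z+\mathbf b)\cdot\nabla V-\mathcal LV\\ &\le\alpha f+\frac{|\mathbf b|}V-\frac V4+C.\end{aligned} \tag{8}$$

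The drift term is bounded in $L^q$ for $q=4N+2$. To see this, integrate out one of the two variables, split into dyadic annuli, and use (4):

$$\int_{|z|<4e^s}\Big(\frac{|\mathbf b|}V\Big)^qdz\le C\int_{|x|<4e^s}\frac{|b|^q\,dx}{(1+|x|)^{N+1}}\le CA^q\sum_{j\ge0}2^{-j}(1+j)^q\le CA^q. \tag{9}$$

### Step 3. Compare with a third point

The term $-V/4$ in (8) gives strong damping far from the origin. Near the origin the damping comes from nonlocality: if $U(x)$ and $U(y)$ are far apart, no value $U(\xi)$ is close to both.

Fix $z=(x,y)$ with $W(z)>0$. For every $\xi\in\mathbb R^N$ we have $V(x,y)\le V(x,\xi)+V(\xi,y)$. Hence $f(x,\xi)+f(\xi,y)\le f(x,y)-L$, and so

$$f_-(x,\xi)+f_-(\xi,y)\ge L-W(z).$$

If $|\xi|<1$, then $|x-\xi|$ and $|y-\xi|$ are at most $2V(z)^2$. Since $f_-$ is nonnegative and vanishes near $z$, we obtain, for some $c\in(0,1]$,

$$\begin{aligned}-\mathcal Lf_-(z)&=\int\big(K(x-\xi)f_-(\xi,y)+K(y-\xi)f_-(x,\xi)\big)\,d\xi\\ &\ge cV^{-2N-2}\big\langle f_-(\cdot,y)+f_-(x,\cdot)\big\rangle_{B_1}\ \ge\ cLV^{-2N-2}-W.\end{aligned}$$

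Insert $\mathcal Lf=\mathcal LW-\mathcal Lf_-$ into (8). On $\{W>0\}$ this gives

$$\partial_sW+(z+\mathbf b)\cdot\nabla W+\mathcal LW\le2W+\frac{|\mathbf b|}V-m(L), \tag{10}$$

where

$$m(L)=\inf_{a\ge1}\Big(\frac a4+cLa^{-2N-2}\Big)-C\ \longrightarrow\ \infty\qquad\text{as }L\to\infty.$$

### Step 4. The energy estimate

The function $W$ is Lipschitz with compact support. Multiply (10) by $W$ and integrate. We have $\operatorname{div}(z+\mathbf b)=2N$. Also $\int W\mathcal LW\ge[W]^2$, because $\mathcal L$ has symbol $|\xi|+|\eta|\ge|(\xi,\eta)|$. Therefore

$$\tfrac12J'+[W]^2\le(N+2)J+\int\Big(\frac{|\mathbf b|}V-m(L)\Big)W\,dz.$$

As long as $J\le1$, inequality (3) with $d=2N$ and $\rho=N+3$ gives

$$(N+3)J\le[W]^2+C_1\int W\,dz,\qquad C_1=C_1(N).$$

Put $\mu=m(L)-C_1$, which is positive for large $L$. Adding the last two inequalities,

$$\tfrac12J'+J\le\int\Big(\frac{|\mathbf b|}V-\mu\Big)W\,dz\le\tfrac12J+\tfrac12\int_{|z|<4e^s}\Big(\frac{|\mathbf b|}V-\mu\Big)_+^2dz.$$

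For $g\ge0$ we have $(g-\mu)_+^2\le\mu^{2-q}g^q$. So by (9) the last integral is at most $CA^q\mu^{2-q}$. Fix $L=L(N,A)\ge4$ so large that $\mu>0$ and $CA^q\mu^{2-q}\le\frac12$. Then

$$J'+J\le\tfrac12\qquad\text{for a.e. }s\text{ with }J(s)\le1. \tag{11}$$

Since $J$ is Lipschitz and $J(0)=0$, it never reaches $1$.

On $B_1\times B_1$ we have $V<2$, so

$$|U(x)-U(y)|\le L+2+W(x,y)+W(y,x).$$

Average this at $s=s_0$, where $J\le1$ and $U(s_0,x)=(R/r_0)^\alpha\theta(t_0,x_0+r_0x)$. The result is (6).

### Step 5. Weak solutions

Let $g_\varepsilon=g*\varphi_\varepsilon$ be a standard mollification in $x$, with $\varepsilon<\frac18$. On $(-1,0)\times\Omega_{3/4}$,

$$\partial_t\theta_\varepsilon+v_\varepsilon\cdot\nabla\theta_\varepsilon+\Lambda\theta_\varepsilon=-\operatorname{div}\tau_\varepsilon,\qquad\tau_\varepsilon=(v\theta)_\varepsilon-v_\varepsilon\theta_\varepsilon.$$

The pair $(\theta_\varepsilon,v_\varepsilon)$ has the regularity assumed above. Being an average of translates of $v$, the field $v_\varepsilon$ is divergence free and satisfies (4) and (5) on $\Omega_{3/4}$ with the same constants. We can therefore run Steps 1–4 with the same $R$ and $L$.

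The only change is an extra term $-\operatorname{div}\tilde\tau$ on the right of (7), where $\tilde\tau(s,x)=e^{\alpha s}\tau_\varepsilon(t,X+rx)$. After integration by parts, it adds to the right of (11) the error

$$e_\varepsilon(s)=2\int\big(\tilde\tau(s,x)\cdot\nabla_xW-\tilde\tau(s,y)\cdot\nabla_yW\big)\,dz.$$

We have $|\nabla_xW|\le1+|\nabla U(s,x)|$, and likewise in $y$. Also $W=0$ for $|z|\ge4e^s$. Hence

$$\int_0^{s_0}|e_\varepsilon|\,ds\le C(N,A,r_0)\int_{-1}^0\!\int_{\Omega_{3/4}}(1+|\nabla\theta_\varepsilon|)\,|\tau_\varepsilon|\,dx\,dt. \tag{12}$$

To estimate this, let $d_\varepsilon(x)^2=\langle|\theta-\theta(x)|^2\rangle_{B_\varepsilon(x)}$, and write

$$\tau_\varepsilon(x)=\int\varphi_\varepsilon(x-y)\big(v(y)-v_\varepsilon(x)\big)\big(\theta(y)-\theta(x)\big)\,dy.$$

By (4), $\langle|v-v_\varepsilon(x)|^2\rangle_{B_\varepsilon(x)}\le CA^2$. So Cauchy–Schwarz gives $|\tau_\varepsilon|\le CAd_\varepsilon$. Also $|\nabla\theta_\varepsilon|\le Cd_\varepsilon/\varepsilon$, because $\int\nabla\varphi_\varepsilon=0$. Since $\theta\in L^2H^{1/2}_{\rm loc}$,

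$$\int_{-1}^0\!\int_{\Omega_{3/4}}\frac{d_\varepsilon^2}\varepsilon\,dx\,dt\le C\int_{-1}^0\!\int_{\Omega_{3/4}}\int_{B_\varepsilon(x)}\frac{|\theta(y)-\theta(x)|^2}{|x-y|^{N+1}}\,dy\,dx\,dt\ \longrightarrow\ 0.$$

Thus, for fixed $r_0$, the right side of (12) tends to $0$.

As long as $J\le1$, we now have $J\le\frac12+\int_0^{s_0}|e_\varepsilon|\,ds$. So for small $\varepsilon$, $J$ again never reaches $1$, and (6) holds for $\theta_\varepsilon$. Letting $\varepsilon\to0$ proves (6) for $\theta$.

### Step 6. From (6) to Hölder continuity

This is Campanato's argument [Cam]. Constants may now depend on $A$.

Fix $t\in[-\frac12,0]$ and $x\in\overline\Omega_{1/2}$. By (6), the averages of $\theta(t)$ over $B_r(x)$ and $B_{r'}(x)$ differ by at most $Cr^\alpha$ when $r/2\le r'\le r\le R$. So these averages converge as $r\to0$, and we take their limit as the representative $\theta(t,x)$. Summing a geometric series,

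$$\big\langle|\theta(t,\cdot)-\theta(t,x)|\big\rangle_{B_r(x)}\le Cr^\alpha,\qquad r\le R. \tag{13}$$

If $x'\in\overline\Omega_{1/2}$ and $|x-x'|=r\le R/2$, then $B_r(x')\subset B_{2r}(x)$. So (13) gives $|\theta(t,x)-\theta(t,x')|\le Cr^\alpha$.

For the time variable, (13) gives $|\theta*\varphi_r-\theta|\le Cr^\alpha$. Equation (1) and the bound (5) give

$$|\partial_t(\theta*\varphi_r)|\le Cr^{-1}\big(1+\langle|v|\rangle_{B_r(x)}\big)\le Cr^{-3/2}.$$

Therefore $|\theta(t,x)-\theta(t',x)|\le C(r^\alpha+|t-t'|r^{-3/2})$. If $|t-t'|\le R^2$, take $r=|t-t'|^{1/2}$ to obtain the bound $C|t-t'|^{\alpha/2}$. Larger increments in $x$ or $t$ are covered by $|\theta|\le1$. This proves Theorem 2. ∎

**Remark.** A bounded source $g$ in (1) adds at most $2\|g\|_\infty$ to the right of (8), and at most $\|g\|_\infty$ to the time derivative in Step 6. So Theorem 2 holds with $\|\theta\|_\infty+\|g\|_\infty$ in place of $\|\theta\|_\infty$. Applying this to $\theta\mathbf 1_{\Omega_2}$ shows that the global bound on $\theta$ can be relaxed, as noted in [CV]. It suffices that $\theta$ is bounded on $(-1,0)\times\Omega_2$ and that $\sup_t\int|\theta|(1+|x|)^{-N-1}dx<\infty$.

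## 4. Proof of Theorem 1

In place of De Giorgi's sequence of levels, we raise the level at a constant speed $a>0$. Assume $E>0$, fix a sign, and let

$$H(t)=\|w_{at}(t)\|_2^2.$$

For $t<t'$ we have the pointwise inequality

$$w_{at'}(t)^2\le w_{at}(t)^2-2a(t'-t)\,w_{at'}(t).$$

Both $\|w_\lambda\|_1$ and $[w_\lambda]$ are nonincreasing in $\lambda$; for the second, use the double integral in Section 2. So (2) at level $at'$ gives, for every $\lambda\ge at'$,

$$H(t')-H(t)\le-2\int_t^{t'}[w_\lambda(\sigma)]^2\,d\sigma-2a(t'-t)\|w_\lambda(t)\|_1.$$

In particular $H$ is nonincreasing. Almost every $t$ is both a point of differentiability of $H$ and a Lebesgue point of $[w_\lambda(\cdot)]^2$ for all rational $\lambda>0$. At such a point, fix a rational $\lambda>at$, divide by $t'-t$, and let $t'\downarrow t$. Then let $\lambda\downarrow at$. By monotone convergence,

$$H'(t)\le-2\big([w]^2+a\|w\|_1\big),\qquad w=w_{at}(t).$$

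Suppose $H(T)>0$, so that $H>0$ on $(0,T]$. Apply (3) with $\rho$ defined by $C_N\rho^{1+N/2}H^{1/2}=a$. This yields $H'\le-2\rho H$, that is,

$$\big(H^{1/(N+2)}\big)'\le-c\,a^{2/(N+2)}\quad\text{a.e.}$$

The function $H^{1/(N+2)}$ is nonincreasing and takes values in $[0,E^{2/(N+2)}]$. Hence $c\,a^{2/(N+2)}T\le E^{2/(N+2)}$.

This is false for $a=CE\,T^{-1-N/2}$ with $C$ large. For that $a$ we must have $H(T)=0$, which means $\pm\theta(T)\le aT=CE\,T^{-N/2}$. ∎

## 5. Proof of Theorem 3

Let $\ell=t_0/2$. By Theorem 1, $|\theta|\le CE\ell^{-N/2}$ for $t\ge\ell$. Singular integral operators are bounded on $L^2$ and from $L^2\cap L^\infty$ to BMO. So $v(t)$ is bounded in $L^2\cap BMO$, uniformly for $t\ge\ell$.

For $t_1\ge t_0$ and $x_1\in\mathbb R^N$, the pair $(\theta,v)(t_1+\ell t,\,x_1+\ell x)$ solves (1). It satisfies the hypotheses of Theorem 2 with bounds independent of $(t_1,x_1)$. The resulting uniform local Hölder estimates, together with the bound on $|\theta|$, prove the theorem. ∎

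## Appendix. The solutions in Theorem 3 are classical

This part is not used above. As in [CV, Appendix B], we freeze the drift and double the Hölder exponent.

Take $\mathcal R$ to be of convolution type, with kernel smooth away from $0$, homogeneous of degree $-N$, and of mean zero on spheres. Let $P_h$ be the Poisson kernel. For $1<a<2$, write $C^a$ for $C^{1,a-1}$. We use three classical facts, for $a\in(0,2)\setminus\{1\}$:

- $\mathcal R$ is bounded on $L^2\cap C^a$.
- $\Lambda:C^a\to C^{a-1}$ is bounded if $a>1$.
- If $g$ is bounded and $\|\partial_h^2(P_h*g)\|_\infty\le Mh^{a-2}$ for all $h>0$, then $\|g\|_{C^a}\le C_a(M+\|g\|_\infty)$ [St, Ch. V, §4].

**Proposition.** *In Theorem 3, $\theta\in C^{1,\beta}([t_0,\infty)\times\mathbb R^N)$ for all $t_0>0$ and $\beta<1$.*

*Proof.* Here constants may depend on the norms already controlled. Suppose $\theta(t)$ is bounded in $C^\gamma$ for $t\ge t_1>0$, where $\gamma\in(0,1)\setminus\{\frac12\}$. Then so is $v(t)$. Since $v$ is also weakly continuous in time, it is continuous.

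Let $G(t,x,h)=\Delta P_h*\theta=-\partial_h^2P_h*\theta$, so that $\Lambda G=-\partial_hG$. Convolving (1) with $\Delta P_h$ and using $\operatorname{div}v=0$ gives

$$(\partial_t+v\cdot\nabla-\partial_h)G=-\int\nabla\Delta P_h(x-y)\cdot\big(v(y)-v(x)\big)\big(\theta(y)-\theta(x)\big)\,dy.$$

Since $|\nabla\Delta P_h(y)|\le Ch(h+|y|)^{-N-4}$, the right side is $O(h^{2\gamma-3})$.

Fix $\delta>0$ and $t\ge t_1+\delta$. By Peano's theorem there is a trajectory $Y$ of $v$ with $Y(t)=x$. Integrating along $\sigma\mapsto(t-\sigma,Y(t-\sigma),h+\sigma)$ for $0\le\sigma\le\delta$ gives

$$|G(t,x,h)|\le C(h+\delta)^{-2}+Ch^{2\gamma-2}\le C_\delta\,h^{2\gamma-2}.$$

So $\theta(t)$ is bounded in $C^{2\gamma}$ for $t\ge t_1+\delta$. Start from Theorem 3 and repeat this finitely many times, lowering $\gamma$ when necessary. It follows that $\theta(t)$ and $v(t)$ are bounded in $C^a$ for $t\ge t_0$, for every $a\in(1,2)$.

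Then $\partial_t\theta=-\sum_j\partial_j(v_j\theta)-\Lambda\theta$ and $\partial_tv=-\sum_j\partial_j\mathcal R(v_j\theta)-\Lambda v$ are bounded in $C^{a-1}$. By interpolation, for $0<\varepsilon<a-1$, both $\theta$ and $v$ are $(a-1-\varepsilon)$-Hölder in time with values in $C^{1+\varepsilon}$. Hence $\nabla\theta$ and $\partial_t\theta=-v\cdot\nabla\theta-\Lambda\theta$ are $(a-1-\varepsilon)$-Hölder in $(t,x)$. This exponent can be taken arbitrarily close to $1$. ∎
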